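# Instance-optimal scheduling and resource allocation without statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller observes i.i.d. menus of outcome vectors and selects one outcome from each. This model contains opportunistic scheduling over renewal systems and online resource allocation. We construct one policy that does not know the distribution and is nearly optimal on every instance. Up to an additive polylogarithm, its regret is within a logarithmic factor of the best bound that policies knowing the distribution can guarantee, with high confidence, at all horizons up to the given one. Only boundedness is assumed of the distribution.

For unconstrained renewal systems, and for resource allocation uniformly in the budget, we give a formula for the optimal regret up to polylogarithmic factors. For allocation with a known distribution, we also determine the optimal expected regret and attain it with a classical bid-price rule. Examples show that the qualifications in the main theorem are necessary.

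## 1. Model and results

### 1.1 Model

Let $\mathcal X$ be a compact convex subset of the unit ball $\mathbb B\subset\mathbb R^d$. In frame $t$ the controller sees a *menu* $A_t$, a nonempty compact subset of $\mathcal X$, and irrevocably selects $x_t\in A_t$. The menus are i.i.d. with an arbitrary law $P$. The horizon is known.

The objective is a known function $F=\phi/\tau$ of the average selection. On $\mathcal X$, $\phi$ is concave, $\tau$ is affine with $1/\kappa\le\tau\le1$, and $F$ is $\kappa$-Lipschitz. The regret against the hindsight optimum is defined by
$$\operatorname{gap}(x,K)=\max_KF-F(x),\qquad \operatorname{Reg}_n=n\cdot\operatorname{gap}\Big(\frac1n\sum_{t\le n}x_t,\ \frac1n\sum_{t\le n}\operatorname{conv}A_t\Big).$$

**Renewal systems.** An outcome $x=(y,\tau,z)$ lists the penalty, length and resource use of a frame. Wei and Neely [1] minimize the time-average penalty subject to resource rates $c_l$. The exact-penalty form of their problem is
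$$F=-\Big(y+p\sum_l(z_l-c_l\tau)^+\Big)\Big/\tau .$$
When outcomes are random given the action, as in [1], $x$ is their known conditional mean. A Lipschitz concave utility $\Upsilon(r/\tau)$ of reward rates is covered by $\phi=\tau\Upsilon(r/\tau)$.

**Allocation.** Here $\tau\equiv1$ and $F(x)=\min_{\lambda\in M}\langle\lambda,u+x\rangle$, where $M\subset\mathbb B$ is compact and convex and $u\in\mathbb R^d$ is the budget per frame. After scaling, this includes reward minus a penalty $p$ per unit of budget overrun.

Hard budgets are covered when there is a null action, consumption is nonnegative, and an action's reward is at most $p$ times each of its positive consumptions. Skipping the actions that do not fit then adds $O(pd)$ to the regret. This covers the multisecretary problem, and network revenue management and online matching with finitely many consumption vectors.

### 1.2 Previous results

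For renewal systems, [1] proves asymptotic near-optimality without statistics, with no rate. Neely [2] found the worst-case rate of convergence to the infinite-horizon optimum in the unconstrained case. It is $T^{-1/2}$ in general and $(\log T)/T$ under strong concavity. He later obtained the $T^{-1/2}$ rate with constraints and with concave utilities [3].

For allocation, expected regret $O(\sqrt T)$ is always attainable [4]. Better rates are known class by class:

- $O(1)$ for finitely many types [5, 6], also with unknown probabilities [7];
- essentially logarithmic under smoothness and nondegeneracy [8, 9, 10];
- $\Theta(\log^2T)$ for certain degenerate continuous models [11, 12];
- intermediate powers of $T$ for the classes of Besbes, Kanoria and Kumar [13] and of Zhang [14].

The lower bounds in these works concern particular instances or classes. The authors of [13] ask which features of a distribution determine regret, and whether one algorithm can be near-optimal without being tailored to them. Their algorithm knows the distribution and inherits the guarantees of policies satisfying certain conditions. I know of no earlier result that matches the optimal regret for every distribution.

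### 1.3 New results

Throughout, $T\ge4$, $0<\delta<1/2$, and $C$ denotes constants depending only on $\kappa$. Put
$$H=d\log T,\qquad L=d^2\log T+\log(1/\delta),\qquad \delta_0=\exp(-C_0d\log^2T),$$
where $C_0$ is a large absolute constant.

Let $R_T^*(P)$ be the infimum of all $r$ with the following property: for every $n\le T$, some policy that knows $P$ and $n$ has $\Pr(\operatorname{Reg}_n>r)\le\delta_0$.

**Theorem 1 (instance optimality).** *For every $F,T,\delta$ there is a policy such that, for every $P$, with probability at least $1-\delta$,*
$$\operatorname{Reg}_T\le C\big(d\log T+\log(1/\delta)\big)\big(R^*_T(P)+d\log^2T\big).$$

To state the formulas, let $h_K$ be the support function of a set $K$. Put $g_Q(\lambda)=\mathbb E_Qh_A(\lambda)$ and $g=g_P$. Let $K_Q$ be the compact convex set with support function $g_Q$. It consists of the $Q$-means of the measurable selections of $\operatorname{conv}A$. The *Jensen gap* of a set $S$ is
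$$\operatorname{Jen}(S)=\sup\Big\{\sum_i\nu_ig(\lambda_i)-g\Big(\sum_i\nu_i\lambda_i\Big)\Big\},$$
with the supremum over finite convex combinations of points of $S$.

We consider two cases.

**(a) Unconstrained renewal.** Here $x=(r,\tau)$ and $F=r/\tau$. The *price* of $Q$ is $(1,-\max_{K_Q}F)$.

**(b) Allocation.** The *prices* of $Q$ are the minimizers of $\langle\lambda,u\rangle+g_Q(\lambda)$ over $M$.

Let $\Lambda_m$ be the set of prices of all $Q$ with $\chi^2(Q\|P)\le1/m$, and set
$$\mathcal C_T=\max_{1\le m\le T}m\operatorname{Jen}(\Lambda_m).$$
In case (b), take the supremum over $u$ in both $\mathcal C_T$ and $R_T^*$.

**Theorem 2 (the optimal regret).** *In both cases $\mathcal C_T\le C(R_T^*+d\log^2T)$. The policy of Theorem 1 has $\operatorname{Reg}_T\le CL(1+\mathcal C_T)\log^2T$ with probability at least $1-\delta$. Consequently $R^*_T\le Cd^2(1+\mathcal C_T)\log^4T$.*

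Thus regret measures how far the dual function is from affine on the statistically plausible prices. In particular, $R_T^*$ is polylogarithmic if and only if $\mathcal C_T$ is.

When the prices span an interval $[\lambda_-,\lambda_+]$, the Jensen gap is within a factor 2 of the second difference of $g$ across that interval. For the multisecretary problem with values $V$, this second difference is $\mathbb E[\min(V-\lambda_-,\lambda_+-V)^+]$.

Next consider expected regret in allocation. Let $\zeta$ have density proportional to $e^{-|\zeta|}$ on $\mathbb R^d$, independently of the menus. Define the perturbed hindsight price
$$\hat\lambda_n(s)=\arg\min_{\lambda\in M}\Big\{\langle\lambda,s+\zeta\rangle+\sum_{t\le n}h_{A_t}(\lambda)\Big\}.$$
It is almost surely unique, because the minimum value is concave in $s$ and hence differentiable almost everywhere. Put
$$j_n=\sup_s\big[\mathbb Eg(\hat\lambda_n(s))-g(\mathbb E\hat\lambda_n(s))\big],\qquad \mathcal K_T=\max_{1\le n\le T}nj_n .$$
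Let $\bar R_T$ be the optimal expected regret with $P$ known, maximized over budgets $u$ and horizons $n\le T$.

**Theorem 3 (expected regret).** *For every $P$, $\mathcal K_T\le Cd^3(\bar R_T+d\log T)\log T$. Conversely, the policy*
$$x_t\in\arg\max_{x\in A_t}\big\langle\mathbb E\hat\lambda_{T-t}(s_{t-1}),x\big\rangle,\qquad s_t=Tu+x_1+\dots+x_t,$$
*has expected regret at most $C(d+\mathcal K_T\log T)$ for every $u$. The expectation in the policy is over fresh menus and a fresh $\zeta$.*

This policy is the randomized linear programming rule of Talluri and van Ryzin [15], re-solved in every frame with a small perturbation.

Finally, the benchmark in Theorem 1 cannot be replaced by expected regret, by regret at moderate confidence, or by regret at the single horizon $T$.

**Theorem 4 (sharpness).** *For each $d$ and all large $T$, there are an allocation problem and two laws $P_\pm$ with the following properties.*

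1. *If $d\ge2$, a policy that knows the law has $\mathbb E\operatorname{Reg}_n\le C_d$ and $\Pr(\operatorname{Reg}_n>2)\le C_dT^{-(d-1)/6}$ for all $n\le T$. Every policy that is not told the law has $\operatorname{Reg}_T\ge c_dT^{1/6}$ with probability at least $1/3$ under one of $P_\pm$.*
2. *If $d=1$, a policy that knows the law has $\operatorname{Reg}_T=0$ with probability at least $1-e^{-T^{1/3}/2}$. Every policy that is not told the law has $\operatorname{Reg}_T\ge cT^{1/3}$ with probability at least $1/3$ under one of $P_\pm$.*

**Scope.** Theorem 1 is information-theoretic, and I do not give an efficient implementation of its policy. The results do not improve the logarithmic factors known for special classes. The optimal expected regret with an unknown distribution is not characterized in general.

**Method.** We compare both the informed and the uninformed controller with a deterministic game of $O(\log T)$ rounds. Section 3 turns any high-confidence policy into a strategy for this game. Section 4 opens a separate game in each learning block, and shows that all the unfinished games can be completed together.

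## 2. Preliminaries

We use the following consequence of Freedman's inequality [16], obtained by a union bound over ranges of the variance. Let $f_1,\dots,f_n$ be adapted and bounded by 4, and let $v$ be the average of their conditional variances. For $\gamma\ge1$, with probability at least $1-Cne^{-\gamma}$,
$$\Big|\frac1n\sum_t(f_t-\mathbb E_{t-1}f_t)\Big|\le C\big(\sqrt{v\gamma/n}+\gamma/n\big).\tag{1}$$

### 2.1 Reduction to finitely many convex menus

By Blaschke's selection theorem there are a finite family $\Omega$ of nonempty compact convex subsets of $\mathcal X$ and a Borel map $A\mapsto A^\circ\in\Omega$ such that $A^\circ$ is within Hausdorff distance $1/T$ of $\operatorname{conv}A$. The *discretized problem* has menus $A_t^\circ$. No bound below depends on $|\Omega|$.

An informed policy for the original problem gives one for the discretized problem. On seeing $A_t^\circ$, sample $A_t$ from its conditional law, and project the policy's choice onto $A_t^\circ$. The regret changes by at most $2\kappa$. Fixing the best random seed gives, for each $n\le T$, a deterministic policy for the discretized problem with
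$$\Pr(\operatorname{Reg}_n>R_T^*+C)\le\delta_0.\tag{2}$$

Conversely, given a deterministic policy for the discretized problem, project its choices to points $y_t\in\operatorname{conv}A_t$. Then round them by the next lemma, applied conditionally on the menus. This adds at most $CL$ to the regret. The lemma adapts the self-balancing walk of Alweiss, Liu and Sawhney [17].

**Lemma 1.** *Let $y_t\in\operatorname{conv}A_t$ be a fixed sequence revealed online. One can choose $x_t\in A_t$ online so that $|\sum_{t\le T}(x_t-y_t)|\le C(d+\log(T/\delta))$ with probability at least $1-\delta/2$.*

*Proof.* Write $y_t$ as the mean of a distribution $q_t$ on at most $d+1$ points of $A_t$. Its covariance $\Sigma_t$ has eigenvalues in $[0,1]$. Let $Z_t=\sum_{i\le t}(x_i-y_i)$ and $c=C(d+\log(T/\delta))$. Choose $x_t=x$ with probability
$$q_t(x)\big(1-\langle Z_{t-1},x-y_t\rangle/c\big).$$
Call the step valid if all these inner products lie in $[-c,c]$, and let $E_t$ be the event that the first $t$ steps are valid. From the first invalid step on, choose arbitrarily.

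Let $|z|\le1/2$. Since $e^s\le1+s+s^2$ for $|s|\le1$, a valid step satisfies
$$\mathbb E_{t-1}e^{\langle z,Z_t\rangle}\le\exp\big(\langle z',Z_{t-1}\rangle+2z^\top\Sigma_tz\big),\qquad z'=z-\Sigma_tz/c .$$
Also $|z'|^2\le|z|^2-z^\top\Sigma_tz/c$. By induction, $\mathbb E[e^{\langle z,Z_t\rangle};E_t]\le e^{2c|z|^2}$.

Taking $z=\pm(x-y_{t+1})/16$ shows that step $t+1$ is the first invalid one with probability at most $2(d+1)e^{-c/32}$. Taking $4z$ in a $1/2$-net of the sphere gives $\Pr(E_T,|Z_T|>2c)\le5^de^{-c/8}$. ∎

**Until Section 5, menus belong to $\Omega$ and $P$ is their law.**

### 2.2 Comparing outcomes

A *pair* is $(x,K)$ with $x\in K\subset\mathcal X$ and $K$ compact and convex. Pairs are averaged componentwise, using Minkowski sums. Write $(x',K')\preceq_\epsilon(x,K)$ if
$$|x'-x|\le\epsilon\quad\text{and}\quad K'-x'\subset3(K-x)+\epsilon\mathbb B .$$
This relation is preserved by averaging, with the errors averaged as well.

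**Lemma 2.**

1. *If $(x',K')\preceq_\epsilon(x,K)$, then $\operatorname{gap}(x',K')\le C(\operatorname{gap}(x,K)+\epsilon)$.*
2. *For a convex combination of points $x_j\in K$, $\operatorname{gap}(\sum\beta_jx_j,K)\le\kappa\sum\beta_j\operatorname{gap}(x_j,K)$.*

*Proof.* For $\bar x=\sum\beta_jx_j$, concavity of $\phi$ gives $F(\bar x)\ge\sum\beta_j'F(x_j)$, where $\beta_j'=\beta_j\tau(x_j)/\tau(\bar x)$. These weights sum to one and lie in $[\beta_j/\kappa,\kappa\beta_j]$. This proves part 2.

For part 1, let $y'$ maximize $F$ on $K'$ and put $z=x'+(y'-x')/3$. The same inequality gives $\operatorname{gap}(x',K')\le3\kappa(F(z)-F(x'))$. The point $z$ is within $2\epsilon$ of $K$, and $x'$ is within $\epsilon$ of $x$. ∎

A *rule* is a map $\pi$ on $\Omega$ with $\pi(A)\in A$. For a distribution $Q$, write $Qf$ and $\sigma_Qf$ for the mean and standard deviation of $f$. Define
$$\Gamma(Q,\pi)=(Q\pi,K_Q),\qquad \ell_{z,\pi}(A)=h_A(z)-\langle z,\pi(A)\rangle\in[0,2|z|].$$
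Then $z\mapsto Q\ell_{z,\pi}$ is the support function of $K_Q-Q\pi$. The map $Q\mapsto K_Q$ is affine.

### 2.3 A metric in which $P$ can be learned

Let $\psi(x)=(x,xx^\top)\in\mathbb R^{d+d^2}$. For each $\theta$ in a $1/T$-net of the unit sphere of this space, fix a rule
$$\pi_\theta(A)\in\arg\max_{x\in A}\langle\theta,\psi(x)\rangle .$$
These rules form a family $\Pi$ with $\log|\Pi|\le Cd^2\log T$.

The *test functions* are $\langle z,\pi\rangle$ and $\ell_{z,\pi}$, for $|z|=1$ and $\pi\in\Pi$. Each has range in an interval of length 2. Let $D(P,Q)$ be the least $\eta\ge0$ such that every test function satisfies
$$|\sigma_Pf-\sigma_Qf|\le\eta,\qquad|Pf-Qf|\le\eta\min(\sigma_Pf,\sigma_Qf)+\eta^2 .$$

**Lemma 3.** *The following hold, also when one fixed rule is added to $\Pi$.*

1. *$D$ is a pseudometric, and $D\le2$.*
2. *$Q\ell_{z,\pi}\le2P\ell_{z,\pi}+2D(P,Q)^2$ for $|z|=1$ and $\pi\in\Pi$.*
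3. *If $Q=(1+w)P$, then $D(P,Q)^2\le4Pw^2$.*
4. *The empirical law $\hat P$ of $n\le T$ samples satisfies $D(P,\hat P)^2\le CL/n$ with probability at least $1-\delta/(4T)$.*

*Proof.* 1. Suppose $\eta$ works for $(P,Q)$ and $\eta'$ works for $(Q,S)$. Then
$$|Pf-Sf|\le\eta\sigma_Pf+\eta^2+\eta'(\sigma_Pf+\eta)+\eta'^2\le(\eta+\eta')\sigma_Pf+(\eta+\eta')^2 ,$$
and likewise with $\sigma_Sf$. The rest is immediate.

2\. For $0\le f\le2$ we have $\eta\sigma_Pf\le\eta\sqrt{2Pf}\le Pf+\eta^2/2$.

3\. Let $\eta^2=Pw^2$. Cauchy–Schwarz gives $|Qf-Pf|\le\eta\sigma_Pf$. For $c$ between the extreme values of $f$, it also gives
$$|Q(f-c)^2-P(f-c)^2|\le2\eta\sqrt{P(f-c)^2}.$$
So the square roots of these two second moments differ by at most $2\eta$. Minimizing over $c$ gives $|\sigma_Pf-\sigma_Qf|\le2\eta$.

4\. Let $\eta^2=CL/n$. By part 1 we may assume $\eta\le1$. Apply (1) to $f$ and $(f-Pf)^2$, for all $\pi\in\Pi$ and all $z$ in a $1/T$-net. This gives
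$$|\hat Pf-Pf|\le\eta\sigma_Pf+\eta^2,\qquad|\hat P(f-Pf)^2-(\sigma_Pf)^2|\le2\eta\sigma_Pf+\eta^2 .$$
Hence $|\sigma_{\hat P}f-\sigma_Pf|\le C\eta$. Moving $z$ off the net changes $f$ uniformly by at most $2/T$, which is absorbed in the constant. ∎

An *$\epsilon$-tilt* of a distribution $\mu$ is a distribution $(1+w)\mu$ with $\mu w=0$, $|w|\le1/20$ and $\mu w^2\le\epsilon$. The next lemma is a vector form of the known equivalence between $\chi^2$ balls and variance penalties [18].

**Lemma 4.** *Let $Y$ take values in $\mathbb B$, on a finite probability space with law $\mu$. Suppose that $\langle z,y-\mu Y\rangle\le\eta\,\sigma_\mu\langle z,Y\rangle+\eta^2$ for all unit $z$. Then some $\eta^2$-tilt $\mu'$ satisfies $|\mu'Y-y|\le11\eta^2$.*

*Proof.* The vectors $\mu'Y$ form a compact convex set. For $f=\langle z,Y\rangle$ with standard deviation $\sigma$, take $w=\min(\eta/\sigma,1/40)(f-\mu f)$. This tilt raises the mean of $f$ by $\min(\eta\sigma,\sigma^2/40)\ge\eta\sigma-10\eta^2$. Now compare support functions. ∎

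**Lemma 5 (shadowing).** *For every $P$ and every rule $\pi$ there is a rule $\pi'$ with the following property. If $\eta^2\ge1/T$ and $D(P,Q')\le\eta$, then some $9\eta^2$-tilt $Q$ of $P$ satisfies*
$$\Gamma(Q',\pi')\preceq_{99\eta^2}\Gamma(Q,\pi).$$
*If $\pi$ has been added to $\Pi$, one can take $\pi'=\pi$.*

*Proof.* Since $|\psi|\le\sqrt2$, comparison of support functions gives a probability vector $q$ on $\Pi$ with
$$\Big|\sum_\theta q_\theta P\psi(\pi_\theta)-P\psi(\pi)\Big|\le3/T .$$
If $\pi\in\Pi$, take a point mass. Put $\pi'=\sum q_\theta\pi_\theta$. This is a rule because the menus are convex.

For unit $z$, matching first and second moments gives
$$\Big(\sum q_\theta\,\sigma_P\langle z,\pi_\theta\rangle\Big)^2\le\sum q_\theta P\langle z,\pi_\theta-P\pi\rangle^2\le(\sigma_P\langle z,\pi\rangle)^2+9/T .$$
Therefore $\langle z,Q'\pi'-P\pi\rangle\le\eta\,\sigma_P\langle z,\pi\rangle+7\eta^2$. Lemma 4, applied with $3\eta$, gives a $9\eta^2$-tilt $Q$ with $|Q\pi-Q'\pi'|\le99\eta^2$.

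Finally, Lemma 3(2) and the inequality $Q\ge0.95P$ give
$$Q'\ell_{z,\pi'}\le2P\ell_{z,\pi'}+2\eta^2\le2P\ell_{z,\pi}+8\eta^2\le3Q\ell_{z,\pi}+8\eta^2 .$$
This is the required inclusion. ∎

## 3. From policies to a deterministic game

Let $I=\lfloor\log_2T\rfloor$ and $a_i=2^{I-i}/(2^I-1)$ for $1\le i\le I$. These weights sum to one and halve at each step.

In round $i$ the controller announces a rule $\pi_i$, and then nature announces a distribution $Q_i$. After $I$ rounds the controller pays
$$\operatorname{gap}\Big(\sum_ia_i\Gamma(Q_i,\pi_i)\Big).$$
There are two versions of the game.

- In the *tilt game*, $Q_i$ must be an $(\epsilon/a_i)$-tilt of $P$. Its value is $V(P,\epsilon)$.
- In the *metric game*, $Q_i$ must satisfy $D(P,Q_i)^2\le\epsilon/a_i$. Its value is $U(P,\epsilon)$.

The value is the infimum, over the controller's strategies, of the worst-case payment. Put
$$W=\log T+\sup_{\epsilon\ge H/T}V(P,\epsilon)/\epsilon .$$

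A strategy for the tilt game with parameter $9\epsilon$ can be used in the metric game with parameter $\epsilon$. When it asks for $\pi$, play the rule $\pi'$ of Lemma 5. Then report to it the tilt that shadows nature's reply. The average shadowing error is $99\epsilon I$, so Lemma 2 gives
$$U(P,\epsilon)\le C\epsilon W\qquad(\epsilon\ge H/T).\tag{3}$$

**Proposition 6.** $W\le C(R_T^*/H+\log T)$.

*Proof.* Fix $\epsilon\ge H/T$. If $\epsilon>H/4$, then $V\le2\kappa\le C\epsilon$. Otherwise choose $J$ with $2^J\le H/\epsilon<2^{J+1}$, so that $2\le J\le I$.

The controller privately simulates the deterministic policy (2) for horizon $m=2^J-1$. The simulation has phases of lengths $m_i=2^{J-i}$, $1\le i\le J$, and the controller chooses the simulated menus. Let $p_i$ be the conditional $P$-probability that the simulated regret exceeds $R_T^*+C$, given the history through phase $i$. Thus $p_0\le\delta_0$. Let $(\bar x_i,\bar K_i)$ be the average selection and average menu in phase $i$.

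*Step 1: one phase.* Suppose we are given a function $c_i$ with
$$Pc_i=0,\qquad|c_i|\le1/2,\qquad m_iPc_i^2\le C'H.\tag{4}$$
We claim that one can choose the menus of phase $i$, a rule $\tilde\pi_i$, and a distribution $S_i=(1+c_i+e_i)P$ such that
$$p_i\le2e^{C'H}p_{i-1},\qquad|e_i|\le3/40,\qquad m_iPe_i^2\le C_1H,\tag{5}$$
$$\Gamma(S_i,\tilde\pi_i)\preceq_{CH/m_i}(\bar x_i,\bar K_i).\tag{6}$$
Here $C_1$ is an absolute constant that does not depend on $C'$.

Draw the menus of the phase independently from $\tilde P=(1+c_i)P$. At step $t$ the policy applies a rule $\pi^t$ determined by the past. Given the realization, let $\mu$ be the law of $(t,A)$, where $t$ is uniform in the phase and $A\sim\tilde P$ is independent of $t$. Put
$$Y(t,A)=\pi^t(A),\qquad\ell_z(t,A)=\ell_{z,\pi^t}(A),\qquad\bar\ell_z=h_{\bar K_i}(z)-\langle z,\bar x_i\rangle .$$

For each of these functions, the average conditional variance is at most the variance under $\mu$. Apply (1) on a $1/T$-net of the sphere, with $\eta^2=CH/m_i$. With probability at least $3/4$, every unit $z$ satisfies
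$$\langle z,\bar x_i-\mu Y\rangle\le\eta\,\sigma_\mu\langle z,Y\rangle+\eta^2,\qquad\mu\ell_z\le2\bar\ell_z+4\eta^2 .$$
Call this event $E$. By Cauchy–Schwarz,
$$P^{m_i}(E)\ge(3/4)^2(1+Pc_i^2)^{-m_i}\ge\tfrac12e^{-C'H}.$$
Since $p_i$ has $P$-mean $p_{i-1}$, some realization in $E$ of positive probability has $p_i\le2e^{C'H}p_{i-1}$. Fix it.

Lemma 4 gives an $\eta^2$-tilt $\mu'=(1+w)\mu$ with $|\mu'Y-\bar x_i|\le11\eta^2$. Let $S_i$ be its $A$-marginal, and let $\tilde\pi_i(A)=\mathbb E_{\mu'}[Y\mid A]$. Then
$$S_i\tilde\pi_i=\mu'Y,\qquad S_i\ell_{z,\tilde\pi_i}=\mu'\ell_z\le3\bar\ell_z+5\eta^2,$$
which proves (6). Also $e_i=(1+c_i)\mathbb E_\mu[w\mid A]$. Hence $Pe_i=0$, $|e_i|\le3/40$ and $Pe_i^2\le\frac32\eta^2$, which proves (5).

*Step 2: steering the simulation.* Write nature's moves as $Q_i=(1+w_i)P$, and put $w_0=0$. Before round $i\le J-1$, the controller completes the simulation through phase $i+1$, using
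$$c_1=0,\qquad c_{i+1}=4w_{i-1}-2e_i .$$
These functions are known when they are needed. They have mean zero and absolute value at most $0.35$. Since $m_kPw_k^2\le2^J\epsilon\le H$, we have $m_{i+1}Pc_{i+1}^2\le(8+4C_1)H$. Thus (4) holds throughout, with $C'=8+4C_1$.

For large $C_0$, (5) gives $p_J<1$. Since $p_J\in\{0,1\}$, the simulated regret is at most $R_T^*+C$. By (6) and Lemma 2,
$$\operatorname{gap}\Big(\sum_{k\le J}\frac{m_k}m\Gamma(S_k,\tilde\pi_k)\Big)\le C\,\frac{R_T^*+HJ}m.\tag{7}$$

*Step 3: executing the simulated decisions.* Before round $i\le J-1$, define the mass and the vector sum of the decisions not yet executed. As functions on $\Omega$, they are
$$B_i=\sum_{k\le i+1}a_kS_k-\sum_{k<i}a_kQ_k,\qquad y_i=\sum_{k\le i+1}a_kS_k\cdot\tilde\pi_k-\sum_{k<i}a_kQ_k\cdot\pi_k,$$
where the dots denote pointwise products. The definition of $c_k$ makes the first expression telescope:
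$$B_i=\big(a_i+a_{i+1}(1+e_{i+1})\big)P\ge1.4\,a_iP .$$
In particular, $B_i\ge a_iQ_i$ for every legal reply $Q_i$.

The controller plays $\pi_i(A)=y_i(A)/B_i(A)$, and plays arbitrarily where $P(A)=0$. The rule $\pi_1$ is a pointwise convex combination of $\tilde\pi_1$ and $\tilde\pi_2$. The identity
$$y_{i+1}=(B_i-a_iQ_i)\cdot\pi_i+a_{i+2}S_{i+2}\cdot\tilde\pi_{i+2}$$
shows inductively that every $\pi_i$ is a rule.

After round $J-1$ the unexecuted mass is $a_J$. The remaining rounds have total weight less than $2a_J$, and the controller plays them arbitrarily. Since $a_k$ is proportional to $m_k$, the final pair of the game is within $C2^{-J}$ of the pair in (7), in norm and in Hausdorff distance. As $m\ge H/(4\epsilon)$, we obtain $V(P,\epsilon)\le C\epsilon(R_T^*/H+\log T)$. ∎

## 4. The policy, and the proof of Theorem 1

Put $\epsilon=L/T$, and let $\beta_j=2^{j-1}/(2^{I-1}-1)$ for $1\le j<I$. Then $\sum\beta_j=1$ and $\sum\sqrt{\beta_j}\le C$.

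Divide the horizon into *learning blocks* of lengths $\lfloor a_1\beta_jT\rfloor$, $1\le j<I$, followed by *main blocks* of lengths $\lfloor a_iT\rfloor$, $2\le i\le I$. All blocks are nonempty. At most $2I$ frames are left over, and they are played arbitrarily.

Let $\hat P_j$ be the empirical law of learning block $j$, and let $\hat P_0$ be arbitrary. The policy uses one rule in each block. It has two constants $C_2$ and $C_3$, chosen below in that order.

1. In learning block $j$, take a strategy $\mathsf s_j$ that is optimal to within $1/T$ in the metric game with center $\hat P_{j-1}$ and parameter $C_3\epsilon/\beta_j$. Use its first move, $\pi_{j1}$.
2. After the learning blocks, put $Z=\sum_j\beta_j\Gamma(\hat P_j,\pi_{j1})$. The *residual game* has rounds $2,\dots,I$, with the constraint $D(\hat P_{I-1},Q_i)^2\le C_2\epsilon/a_i$. Its payment is
$$\operatorname{gap}\Big(a_1Z+\sum_{i\ge2}a_i\Gamma(Q_i,\pi_i)\Big).$$
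3. In the main blocks, follow a strategy that is optimal to within $1/T$ in the residual game. Treat each block's empirical law as nature's move. If such a move is illegal, continue arbitrarily.

This policy does not use $P$.

**Proposition 7.** *After the rounding of Section 2.1, the policy has $\operatorname{Reg}_T\le CLW\log T$ with probability at least $1-\delta$.*

*Proof.* Each block's rule is fixed before the block begins. So, with probability at least $1-\delta/2$, Lemma 3(4) holds for every block, with that block's rule added to $\Pi$. Work on this event. In particular,
$$D(P,\hat P_{j-1})^2+D(P,\hat P_j)^2\le C\epsilon/\beta_j .\tag{8}$$
For $\hat P_0$ this uses $D\le2$ and $\beta_1T\le8$.

Choose $C_2$ so that the empirical laws of all main blocks are legal moves. The actual final pair is within $CI/T$ of the final pair of the residual game. It therefore suffices to show that the residual game has value at most $C\epsilon W\log T$.

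*Step 1: pass to tilts.* By Lemma 5 there are $(C\epsilon/\beta_j)$-tilts $(1+b_j)P$ such that
$$Z\preceq_{C\epsilon I}Z^*:=\sum_j\beta_j\Gamma\big((1+b_j)P,\pi_{j1}\big).$$
Every legal move in round $i$ of the residual game satisfies $D(P,Q_i)^2\le C\epsilon/a_i$.

Consider the *ideal game*, in which $Z$ is replaced by $Z^*$ and nature plays $(C\epsilon/a_i)$-tilts $(1+w_i)P$. By the argument for (3), it suffices to find a strategy for the ideal game that pays at most $C\epsilon W\log T$. None of the constants so far depends on $C_3$.

*Step 2: complete all the learning games together.* Put
$$\bar b=\sum_j\beta_jb_j,\qquad c_j=2(\bar b-b_j).$$
Then $Pc_j=0$, $|c_j|\le1/5$ and $\sum\beta_jc_j=0$. The triangle inequality in $L^2(P)$ gives $P\bar b^2\le C\epsilon$, so $Pc_j^2\le C\epsilon/\beta_j$.

Continue each strategy $\mathsf s_j$ by reporting to it the moves
$$(1+b_j)P,\quad(1+c_j+w_2)P,\quad(1+w_3)P,\ \dots,\ (1+w_I)P .$$
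By Lemma 3(3) and (8), the $i$th move is within squared distance $C\epsilon/(\beta_ja_i)$ of $\hat P_{j-1}$. Choose $C_3$ so that all these moves are legal.

Let $\pi_{ji}$ be the rules that $\mathsf s_j$ announces. In the ideal game, play
$$\pi_2=\sum_j\beta_j(1+c_j)\pi_{j2},\qquad\pi_i=\sum_j\beta_j\pi_{ji}\quad(i\ge3).$$
These are pointwise convex combinations of rules. Each is determined before nature's move in its round.

*Step 3: the payment.* Since $a_1=2a_2$, we have $a_1b_j+a_2c_j=a_1\bar b$ for every $j$. So all the learning games, and the ideal game, end with the same set
$$K=K_{\bar Q},\qquad\bar Q=\Big(1+a_1\bar b+\sum_{i\ge2}a_iw_i\Big)P .$$

Let $x^j$ be the final point of game $j$. By (8), the triangle inequality and (3),
$$\operatorname{gap}(x^j,K)\le U(P,C\epsilon/\beta_j)+1/T\le C\epsilon W/\beta_j .$$
The final point of the ideal game is
$$\sum_j\beta_jx^j+a_2\sum_j\beta_jP(c_jw_2\pi_{j2}).$$
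By Cauchy–Schwarz, the second term has norm at most $C\epsilon\sum\sqrt{\beta_j}\le C\epsilon$. Lemma 2(2) now bounds the payment by $C\epsilon WI$. ∎

Propositions 6 and 7 give
$$\operatorname{Reg}_T\le C\,\frac Ld\,\big(R_T^*+d\log^2T\big),$$
which proves Theorem 1. ∎

## 5. Proof of Theorem 2

From now on, $P$ is again the law of the original menus. Write $Q^\circ$ for the law of $A^\circ$ under $Q$. The sets $K_Q$ and $K_{Q^\circ}$ are within Hausdorff distance $1/T$.

If $\lambda$ is a price of $Q$ and $x\in K_Q$, then
$$g_Q(\lambda)-\langle\lambda,x\rangle\le\operatorname{gap}(x,K_Q).\tag{9}$$
In case (a), the left side equals $\tau(x)\operatorname{gap}(x,K_Q)$. In case (b), the minimax theorem gives $\max_{K_Q}F=\langle\lambda,u\rangle+g_Q(\lambda)$, while $F(x)\le\langle\lambda,u+x\rangle$.

### Lower bound

Fix $m\le T$, and in case (b) fix $u$. Put $\epsilon=4H/m$. By (3), some strategy in the metric game around $P^\circ$ pays at most $C\epsilon W$. Let $\pi_1$ be its first move, and put $v=P^\circ\pi_1$.

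Let $\lambda$ be a price of some $Q$ with $\chi^2(Q\|P)\le1/m$. Discretization does not increase $\chi^2$. So, by Lemma 3(3), nature may play $Q^\circ$ in every round. Then (9) gives
$$a_1Q^\circ\ell_{\lambda,\pi_1}\le\sum_ia_iQ^\circ\ell_{\lambda,\pi_i}\le C\epsilon W .$$
Parts 2 and 3 of Lemma 3, with $\pi_1$ added to $\Pi$, give $P^\circ\ell_{\lambda,\pi_1}\le C\epsilon W$.

Thus $g(\lambda)-\langle\lambda,v\rangle$ is at most $C\epsilon W$ on $\Lambda_m$. It is at least $-C/T$ on $\operatorname{conv}\Lambda_m$, because $v$ is within $1/T$ of $K_P$. By Proposition 6,
$$m\operatorname{Jen}(\Lambda_m)\le CHW\le C(R_T^*+d\log^2T).$$

### Upper bound

By Proposition 7 it suffices to prove
$$V(P^\circ,\epsilon)\le C\epsilon(1+\mathcal C_T)\log T\qquad(\epsilon\ge H/T).\tag{10}$$

Regard nature's moves as tilts of $P$ whose densities depend only on $A^\circ$. We may let the controller play measurable selections $\pi(A)\in\operatorname{conv}A$. Indeed, replacing $\pi$ by the projection of $\mathbb E[\pi\mid A^\circ]$ onto $A^\circ$ changes the payment by at most $C/T$.

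If $P\pi=v$ and $Q$ is a tilt, then
$$Q\ell_{\lambda,\pi}\le1.05\,\big(g(\lambda)-\langle\lambda,v\rangle\big).\tag{11}$$
Put $r_i=\sum_{k\ge i}a_k$ and $\bar Q_i=r_i^{-1}\sum_{k\ge i}a_kQ_k$. By the triangle inequality in $L^2(P)$, $\bar Q_i$ is a $(C\epsilon/a_i)$-tilt.

*Case (a).* Put $m=\lfloor1/(C\epsilon)\rfloor\le T$, with $C$ such that $\chi^2(\bar Q_1\|P)\le C\epsilon$. If $m=0$, (10) is trivial. Otherwise the minimax theorem gives
$$\min_{v\in K_P}\ \sup_{\lambda\in\Lambda_m}\big(g(\lambda)-\langle\lambda,v\rangle\big)=\operatorname{Jen}(\Lambda_m).$$
In every round, play a selection whose mean is a minimizing $v$. The price of $\bar Q_1$ lies in $\Lambda_m$. By (11) and the identity stated after (9), the payment is at most $C\operatorname{Jen}(\Lambda_m)\le C\epsilon\,\mathcal C_T$.

*Case (b).* We telescope the hindsight value, as in the compensated coupling of [6]. Put
$$s_i=u+\sum_{k<i}a_kQ_k\pi_k,\qquad G_i^Q(\lambda)=\langle\lambda,s_i\rangle+r_ig_Q(\lambda),\qquad G_i=G_i^{\bar Q_i},$$
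with $G_{I+1}(\lambda)=\langle\lambda,s_{I+1}\rangle$. The payment is $\sum_i\Delta_i$, where $\Delta_i=\min_MG_i-\min_MG_{i+1}$. Also $G_i-G_{i+1}=a_iQ_i\ell_{\lambda,\pi_i}$, so $\Delta_i\le2a_i$.

We arrange that $\Delta_i\le C\epsilon(1+\mathcal C_T)$. This is automatic if $i=I$ or $a_i\le C\epsilon$. Otherwise put $t=1.05a_i\le0.7r_i$. By (11), a selection with mean $v$ guarantees $\Delta_i\le\max_{Q,\lambda}\Psi(v;Q,\lambda)$, where
$$\Psi(v;Q,\lambda)=t\big(g(\lambda)-\langle\lambda,v\rangle\big)-\big(G_i^Q(\lambda)-\min_MG_i^Q\big).$$
Here $\lambda$ ranges over $M$, and $Q$ ranges over the compact finite-dimensional set of $(C\epsilon/a_i)$-tilts.

The function $\Psi$ is continuous, and it is affine in $v\in K_P$. So there is a saddle point $(v,\nu)$, where $\nu$ is a probability measure supported on the maximizers of $\Psi(v;\cdot)$. Play a selection with this mean $v$.

For $(Q,\lambda)$ in the support of $\nu$, maximality in $\lambda$ says that $\lambda$ is a price of
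$$Q'=\frac{r_iQ-tP}{r_i-t}\quad\text{at the budget}\quad u'=\frac{s_i+tv}{r_i-t}.$$
The measure $Q'$ is a probability distribution with $\chi^2(Q'\|P)\le C\epsilon/a_i$, and $u'$ does not depend on $Q$. So all these $\lambda$ lie in $\Lambda_m$ for the single budget $u'$, where $m=\lfloor a_i/(C\epsilon)\rfloor\in[1,T]$.

At the saddle point, $v$ maximizes $\langle\int\lambda\,d\nu,\cdot\rangle$ over $K_P$. Dropping the nonpositive second term of $\Psi$ gives
$$\Delta_i\le\int\Psi\,d\nu\le t\Big(\int g\,d\nu-g\Big(\int\lambda\,d\nu\Big)\Big)\le\frac{t\,\mathcal C_T}m\le C\epsilon\,\mathcal C_T .$$
The third inequality uses Carathéodory's theorem to replace $\nu$ by a finitely supported measure. This proves (10).

The bound on $R_T^*$ follows by applying the result at each horizon $4\le n\le T$ with $\delta=\delta_0$. Shorter horizons are trivial. ∎

## 6. Proof of Theorem 3

Write
$$O(s;A_1,\dots,A_n)=\min_{\lambda\in M}\Big\{\langle\lambda,s\rangle+\sum_{t\le n}h_{A_t}(\lambda)\Big\}.$$
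This function is 1-Lipschitz in $s$. With $s=nu$, the regret is $O(s;A_1,\dots,A_n)-O(s+\sum x_t;\varnothing)$.

### Upper bound

We combine the telescoping of [6] with the perturbation argument of Kalai and Vempala [19]. Take one independent $\zeta$ and put $O_t=O(s_t+\zeta;A_{t+1},\dots,A_T)$. Then $\operatorname{Reg}_T\le O_0-O_T+2|\zeta|$, and $\mathbb E|\zeta|=d$.

If $\lambda$ attains the minimum in $O_t$, then
$$O_{t-1}-O_t\le h_{A_t}(\lambda)-\langle\lambda,x_t\rangle .$$
The right side is nonnegative. Given $A_1,\dots,A_t$, the law of $\lambda$ is that of $\hat\lambda_{T-t}(s_t)$. Since $|x_t|\le1$, this law is at most $e$ times the law of $\hat\lambda=\hat\lambda_{T-t}(s_{t-1})$.

By the choice of $x_t$, the conditional expectation of $O_{t-1}-O_t$ is therefore at most
$$e\big[\mathbb Eh_{A_t}(\hat\lambda)-h_{A_t}(\mathbb E\hat\lambda)\big],$$
with the expectations taken over $\hat\lambda$ only. Averaging over $A_t$ gives at most $e\,j_{T-t}$. Sum over $t$, using $j_0\le2$ and $j_n\le\mathcal K_T/n$.

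### Lower bound

We use two classical facts.

- Every probability measure on $\mathbb R^d$ has a *centerpoint*: a point $c$ such that each closed halfspace containing $c$ has mass at least $1/(d+1)$ [20].
- For $N$ independent samples, the probability that some closed halfspace of mass $p$ has empirical mass below $p-\gamma\sqrt p$ is at most $4(2N+1)^{d+1}e^{-N\gamma^2/4}$ [21].

Since $j_n\le2$, we may assume $d\le T$. Take $N=\lceil Cd^2\log T\rceil$. By the two facts, with probability at least $1-1/T$, every closed halfspace containing the centerpoint contains at least $N/(2d+2)$ of the samples.

Fix $s$ and $n\le T$. We may assume $n\ge N$, and we put $k=\lfloor n/N\rfloor$. Take a deterministic policy for the budget $s/n$ with expected regret at most $\bar R_T+1$. Define
$$\mathcal L(\lambda)=\sum_{t\le n}\big(h_{A_t}(\lambda)-\langle\lambda,x_t\rangle\big),\qquad\ell(y,\lambda)=g(\lambda)-\langle\lambda,y\rangle,$$
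$$Y=\frac1k\sum_{t\le k}\mathbb E[x_t\mid A_1,\dots,A_{t-1}]\in K_P .$$
Let $\hat\lambda=\hat\lambda_n(s)$ be computed from these same menus. Then
$$\mathcal L(\hat\lambda)=O(s+\zeta;A_1,\dots,A_n)-\Big\langle\hat\lambda,s+\zeta+\sum x_t\Big\rangle\le\operatorname{Reg}_n+2|\zeta| .$$

A variable $\xi\in[0,2]$ satisfies $\mathbb Ee^{-\xi/2}\le e^{-\mathbb E\xi/4}$. Applying this conditionally to the first $k$ terms of $\mathcal L$ gives, for each fixed $\lambda\in M$,
$$\mathbb E\exp\big(\tfrac14[k\ell(Y,\lambda)-2\mathcal L(\lambda)]\big)\le1 .$$
Taking the maximum over a $1/T$-net of $M$ gives $\mathbb E\sup_M[k\ell(Y,\lambda)-2\mathcal L(\lambda)]\le CH$. Therefore
$$\mathbb E\,\ell(Y,\hat\lambda)\le C(\bar R_T+H)/k.\tag{12}$$

The vector $Y$ is correlated with $\hat\lambda$, so we must replace it by a constant. It is a function of the first $k$ menus. Apply this function to $N$ disjoint blocks of $k$ menus, obtaining i.i.d. vectors $Y_1,\dots,Y_N$. Since $\hat\lambda$ is symmetric in the menus, every $Y_i$ satisfies (12).

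Let $c$ be a centerpoint of the law of $Y$. It lies in $K_P$. For each $\lambda$, the set $\{y:\ell(y,\lambda)\ge\ell(c,\lambda)\}$ is a closed halfspace containing $c$, or the whole space. Also $\ell(y,\lambda)\ge0$ for $y\in K_P$. So, with probability at least $1-1/T$,
$$\ell(c,\lambda)\le\frac{2d+2}N\sum_i\ell(Y_i,\lambda)\quad\text{for all }\lambda .$$

Since $\langle\mathbb E\hat\lambda,c\rangle\le g(\mathbb E\hat\lambda)$, we conclude that
$$\mathbb Eg(\hat\lambda)-g(\mathbb E\hat\lambda)\le\mathbb E\,\ell(c,\hat\lambda)\le\frac{CdN(\bar R_T+H)}n+\frac2T .$$
Multiply by $n$ and take the supremum over $s$. ∎

## 7. Proof of Theorem 4

We omit a scaling by $1/(2\sqrt d)$ that places the outcomes in $\mathbb B$. Let $k=d-1$ and $F(x)=-\|x\|_\infty$. In each frame the controller chooses a sign $\sigma$ and obtains
$$\big(\eta(\xi_0+\rho\sigma),\ \xi_1,\dots,\xi_k\big).$$
The $\xi_l$ are independent random signs, observed before the choice. Under $P_\pm$ we have $\mathbb E\xi_0=\pm2\rho$, and the other signs are unbiased.

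For part 1, take $\eta=(K/T)^{1/6}$ and $\rho=\eta^2$, where $K=K(d)$ is a large constant. For part 2, take $\eta=1$ and $\rho=T^{-1/3}$.

**With the law known.** Under $P_+$, always choose $\sigma=-1$. The case of $P_-$ is symmetric. Let $X_0,\dots,X_k$ be the resulting totals after $n$ frames. The regret is at most $2\eta\rho n$. It is zero unless $X_0<0$ and $|X_l|<|X_0|$ for every $l\ge1$.

Write $X_0=\eta\rho n+\eta\sqrt n\,Z$. Hoeffding's inequality gives $\Pr(\pm Z>t)\le e^{-t^2/2}$. In particular $\Pr(X_0<0)\le e^{-\rho^2n/2}$, which is the first claim of part 2.

In part 1, if $n\le\eta^{-2}$, the regret is at most 2. Otherwise use $\Pr(|X_l|\le t)\le C(t+1)/\sqrt n$ for $l\ge1$, and note that $|X_0|\le\eta\sqrt n|Z|$ when $X_0<0$. Independence and Cauchy–Schwarz give
$$\Pr(\operatorname{Reg}_n>0)\le C_d\,\eta^k\,\mathbb E\big[(|Z|+1)^k;\,Z<-\rho\sqrt n\big]\le C_d\,\eta^ke^{-\rho^2n/4}.$$
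This is the claimed tail bound. Multiplying by $2\eta\rho n$ gives $\mathbb E\operatorname{Reg}_n\le C_d\eta^{k+1}/\rho\le C_d$.

**With the law unknown.** Keep the definition of the $X_l$, with $n=T$. By Hoeffding's inequality, with $P_+$-probability at least $0.99$, we have $X_0\ge\eta\rho T/2$ and $|X_l|\le\eta\rho T/2$ for all $l\ge1$. In part 1 this uses $\eta\rho T=\sqrt{KT}$. On this event, the regret of any policy is exactly
$$2\eta\rho\cdot\#\{t:\sigma_t=+1\}.$$
The symmetric statement holds under $P_-$.

Let $m=\lfloor c/\rho^2\rfloor\le T$, with $c$ a small absolute constant. By Pinsker's inequality, the laws of the first $m$ menus under $P_+$ and $P_-$ are within total variation distance $0.1$. Let $E$ be the event that at least half of the first $m$ choices are $+1$. Then $P_+(E)+P_-(E^c)\ge0.9$.

So under one of the two laws, with probability at least $0.44$, the regret is at least $\eta\rho m$. This is of order $T^{1/6}$ in part 1 and of order $T^{1/3}$ in part 2. ∎
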